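\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\md}{\mathbf{D}}
\newcommand{\mf}{\mathbf{F}}
\newcommand{\mi}{\mathbf{I}}
\newcommand{\mk}{\mathbf{K}}
\newcommand{\ml}{\mathbf{L}}
\newcommand{\mproj}{\mathbf{P}}
\newcommand{\mq}{\mathbf{Q}}
\newcommand{\mr}{\mathbf{R}}
\newcommand{\mw}{\mathbf{W}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\interior}{\Omega^{\circ}}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Tw}{\mathcal{T}_w}
\newcommand{\Td}{\mathcal{T}_d}
\DeclareMathOperator{\Diag}{\mathbf{Diag}}
\DeclareMathOperator{\dist}{dist}
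\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\OPT}{OPT}

\title{A Short Proof that Linear Programs Can Be Solved with\\
$\otilde(\sqrt{\mathrm{rank}})$ Linear System Solves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Sidford proved that a linear program with $n$ equality constraints and $m$ variables, each
with a lower and an upper bound, can be solved to accuracy $\epsilon$ using
$\otilde(\sqrt{n}\log(1/\epsilon))$ linear system solves. We give a short, self-contained proof of
this theorem. It uses neither Lewis weights nor the theory of self-concordance, and it
differentiates leverage scores only once. The proof rests on one observation: if the barrier of each
variable satisfies $\phi''=e^{2\phi}$, then the diagonal of the Newton system responds to a change
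of weights through a self-adjoint contraction. This lets plain leverage scores, previously used in
this role for one-sided bounds, handle two-sided bounds too. The factor $\log^{13}m$ in the original
theorem becomes $\log^{12}m$ for work and $\log^{6}m$ for depth.
\end{abstract}

\section{Introduction}

Let $\ma\in\R^{m\times n}$, $b\in\R^n$ and $c\in\R^m$, and let $l_i<u_i$ be bounds for $i\in[m]$.
We consider the linear program
\begin{equation}\label{eq:lp}
\OPT=\min\{c^\top x \;:\; \ma^\top x=b,\ \ l_i\le x_i\le u_i\text{ for all }i\in[m]\}.
\end{equation}
Classical interior point methods solve it in $\otilde(\sqrt m\log(1/\epsilon))$ iterations, each of
which solves a linear system in $\ma^\top\md\ma$ for a positive diagonal matrix $\md$. Lee and
Sidford \cite{LS14,LS19} replaced $\sqrt m$ by $\sqrt n$ while keeping the number of solves per
iteration polylogarithmic. Their theorem allows both bounds on a variable to be finite. This is the
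case that contains maximum flow and minimum cost flow, and it is also the harder case, because the
usual conversion to standard form raises the rank from $n$ to about $m$.

In this paper we reprove their theorem, including two-sided bounds, with a simpler algorithm. An
iteration estimates the leverage scores of one matrix, adjusts the weights of the barrier, and takes
one Newton step. The whole analysis is in Sections~\ref{sec:path} and~\ref{sec:algorithms}. Its only
outside ingredients are the Johnson--Lindenstrauss tail bound and parallel sorting.

\subsection{Previous Work}

Polynomial time interior point methods begin with Karmarkar \cite{Kar84}, and the $\sqrt m$ bound is
due to Renegar \cite{Ren88}. For one-sided bounds, Vaidya and Atkinson \cite{VA93} reached
$(mn)^{1/4}$ iterations and Nesterov and Nemirovskii \cite{NN94} reached $\sqrt n$, in both cases
with more expensive iterations. The table lists the analyses we know that give
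$\otilde(\sqrt n\log(1/\epsilon))$ iterations of $\otilde(1)$ solves each.

\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Year & Authors & Bounds on $x_i$ & Weights tracked\\
\hline\hline
2014, 2019 & Lee and Sidford \cite{LS14,LS19} & two-sided & Lewis weights\\
\hline
2020 & van den Brand et al.\ \cite{BLSS20,BLN20} & one-sided & leverage scores\\
\hline
2021 & van den Brand et al.\ \cite{BLL21} & two-sided & Lewis weights\\
\hline
 & This paper & two-sided & leverage scores\\
\hline
\end{tabular}
\end{center}

The proof in \cite{LS19} weights the barrier by $\ell_p$ Lewis weights, which are defined implicitly
by a nonlinear equation. It shows that they exist, bounds their Jacobian, and proves a rounding
property. It then approximates them by an inner loop in every iteration, initializes them by a
homotopy in $p$, and absorbs the approximation error through a separate two-player game.

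The work closest to ours is that of van den Brand, Lee, Sidford and Song \cite{BLSS20}. For the
constraints $x\ge0$ they rewrote centrality in terms of the leverage scores of a slightly rescaled
matrix, which removes Lewis weights from the algorithm. The authors of \cite{BLL21} point out that
this technique does not directly apply to two-sided bounds. They return to Lewis weights, and their
analysis requires a fourth-derivative condition on the barrier. Their method remains in use for
two-sided problems; see for example \cite{BSW26}. The papers \cite{BLSS20,BLN20,BLL21} also prove
robustness properties needed for fast data structures. These account for part of their length, and
we do not pursue them.

Recently, Song and Zhang \cite{SZ26} gave a variational analysis of the Lewis weight barrier and
extended it to semidefinite programs. A self-concordant barrier for the feasible region does not by
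itself give the two-sided theorem, since its parameter may have to be $\Omega(m)$
\cite[Section~1.2]{LS19}.

\subsection{Our Results}

We keep the standing assumptions of \cite{LS19}. The matrix $\ma$ has full column rank and no zero
row, at least one of $l_i,u_i$ is finite for each $i$, and the set
$\interior=\{x:\ma^\top x=b,\ l<x<u\}$ is non-empty. We take $m\ge2$, and we write
$\dist(x)_i=\min\{x_i-l_i,\,u_i-x_i\}$. Let $\Tw$ and $\Td$ be the work and depth needed to apply
$(\ma^\top\md\ma)^{-1}$ to a vector, for a given positive diagonal $\md$. As in that paper, these
solves, arithmetic and elementary functions are exact.

\begin{thm}[Linear Programming]\label{thm:main}
Suppose we are given $x_0\in\interior$, $\epsilon\in(0,1)$, and a number $U$ with
\[
\norm{c}_\infty\le U,\qquad \norm{1/\dist(x_0)}_\infty\le U,\qquad
\norm{\dist(x)}_\infty\le U\ \text{ for all }x\in\interior .
\]
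There is an algorithm that, with probability at least $3/4$, outputs $x\in\interior$ with
$c^\top x\le\OPT+\epsilon$ in
\begin{align*}
&O\big(\sqrt n\,\log^{12}m\cdot\log(mU/\epsilon)\cdot(\Tw+\nnz(\ma))\big)\text{ work and}\\
&O\big(\sqrt n\,\log^{5}m\cdot\log(mU/\epsilon)\cdot(\Td+\log m)\big)\text{ depth}.
\end{align*}
\end{thm}

Theorem~1 of \cite{LS19} takes
$U=\max\{\norm{1/(u-x_0)}_\infty,\norm{1/(x_0-l)}_\infty,\norm{u-l}_\infty,\norm{c}_\infty\}$,
which satisfies our hypotheses. It has $\log^{13}m$ in both bounds, and it absorbs the cost
$\nnz(\ma)$ of multiplying by $\ma$ into $\Tw$. Theorem~\ref{thm:main} therefore gives all of its
guarantees, by a different algorithm. Our $U$ can also be finite when some bounds are infinite. We do
not reprove the separate result of \cite{LS19} on self-concordant barriers.

\subsection{Motivation}

Consider minimizing $t\,c^\top x+\sum_iw_i\phi_i(x_i)$ subject to $\ma^\top x=b$, and put
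$\rho=1/\sqrt{\phi''(x)}$. The Newton system is $\ma^\top\Diag(\rho^2/w)\ma$. If the weights $w$ are
comparable to the leverage scores of this system, which sum to $n$, then $t$ can grow by a factor
$1+\widetilde\Omega(1/\sqrt n)$ per step. The obstacle is feedback. Correcting $w$ moves the
minimizer $x$, this moves the leverage scores, and their motion might undo the correction.

We can compute this feedback to first order. Change $\log w$ by $v$. The minimizer moves by $\rho h$,
where $h=(\mi-\mPi)(\kappa v)$, $\mPi$ is an orthogonal projection, and
$\kappa=-\phi'/\sqrt{\phi''}$. In turn $\log\rho$ moves by $\widehat\kappa h$, where
$\widehat\kappa=-\phi'''/(2(\phi'')^{3/2})$. Self-concordance says only that $\kappa$ and
$\widehat\kappa$ lie in $[-1,1]$. Our observation is that \emph{they are equal} when
$\phi''=e^{2\phi}$. In that case, with $\mk=\Diag(\kappa)$, the vector $\log(\rho^2/w)$ moves by
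\[
\mr v,\qquad\text{where}\qquad \mr=2\mk(\mi-\mPi)\mk-\mi .
\]
The operator $\mr$ is self-adjoint and its spectrum lies in $[-1,1]$. So the Newton system changes no
faster than the weights do.

Logarithms of leverage scores respond to such a change through an operator $\ml$ with spectrum in
$[0,1]$. Thus the feedback never exceeds the correction. To make it strictly smaller, we take the
leverage scores for $\rho^2/w^{1+\alpha}$ with $\alpha\approx1/\log m$, which alters them by only a
constant factor. The error $z=\log(\text{scores}/w)$ then moves by
\[
-(1+\alpha)v+\big[\ml\mr v+(\mi-\ml)\alpha v\big],
\]
and the bracket has norm at most $\sqrt{1+\alpha^2}\,\norm{v}$. The gap between $1+\alpha$ and
$\sqrt{1+\alpha^2}$ pays for every error term in the proof.

Several of our ingredients are borrowed.
\begin{itemize}
\item From \cite{LS14,LS19} we take the weighted central path, a norm mixing $\ell_\infty$ with
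weighted $\ell_2$, steepest descent on a $\cosh$ potential under noisy measurements, the two-phase
start, and occasional exact checks in very long runs.
\item The barrier $-\log\cos$ also appears in \cite{LS19}, where only its self-concordance is used.
The equation $\phi''=e^{2\phi}$ is the one-dimensional case of the equation that defines the
canonical barrier \cite{Hil14,Fox15}.
\item Leverage scores with a perturbed exponent and an additive $n/m$ are from \cite{BLSS20}. In
their one-sided setting $\mk=\mi$, and $\mr$ is the reflection $\mi-2\mPi$ familiar from primal-dual
methods.
\item We estimate leverage scores as in \cite{SS11}, and we find the initial weights by a damped form
of the iteration of Cohen and Peng \cite{CP15}.
\end{itemize}
To our knowledge, the contraction $\mr$ for two-sided bounds, and the first-order analysis built on
it, are new.

\subsection{Paper Organization}

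Section~\ref{sec:notation} fixes notation. Section~\ref{sec:path} analyzes one iteration.
Section~\ref{sec:algorithms} implements it, computes the initial weights, and proves
Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}

\textbf{Parameters:} Logarithms are natural. Throughout,
\[
\alpha=\frac1{2\log(6m)}<\frac14,\qquad \eta=\frac{\alpha}{100}<\frac1{400},\qquad
\gamma=\eta^3,\qquad \delta=\frac{\eta^5}{8\sqrt n}.
\]

\noindent\textbf{Vectors:} Products, quotients, scalar functions and inequalities act on vectors
coordinate by coordinate. A bold capital is the diagonal matrix of the matching vector, as in
$\mw=\Diag(w)$. The $i$th standard basis vector is $1_i$, and $\partial$ is the derivative with
respect to a real parameter $\xi$.

\medskip\noindent\textbf{Norms:} For $w>0$ let $\langle f,g\rangle_w=\sum_iw_if_ig_i$, let
$\norm{f}_w$ be the associated norm, and let
\[
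\norm{f}_{w,\infty}=\max\{\norm{f}_\infty,\ \norm{f}_w/\eta\}.
\]
This norm depends only on $|f|$ and is monotone in $|f|$. In particular
$\norm{fg}_{w,\infty}\le\norm{f}_\infty\norm{g}_{w,\infty}$.

\medskip\noindent\textbf{Leverage Scores:} For $d\in\R^m_{>0}$ let
$\mproj(d)=\md^{1/2}\ma(\ma^\top\md\ma)^{-1}\ma^\top\md^{1/2}$, an orthogonal projection of rank $n$.
Its diagonal $\sigma(d)$ is the vector of leverage scores. We put $\tau(d)=\sigma(d)+n/m$, so that
$1/m\le\tau\le2$ and $\norm{\tau}_1=2n$.

\section{Weighted Path Finding}\label{sec:path}

We first describe the barrier and the derivative of the leverage scores
(Section~\ref{sec:prelim}), and state the invariant (Section~\ref{sec:centrality}). We then study
changes to the cost, the point and the weights (Sections~\ref{sec:s}--\ref{sec:w}), and combine them
into a centering step (Section~\ref{sec:centering}).

\subsection{Preliminaries}\label{sec:prelim}

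We use the barriers $\phi_i=-\log\rho_i$, where for $y\in(l_i,u_i)$
\[
\rho_i(y)=\begin{cases}
y-l_i&\text{if }u_i=+\infty,\\
u_i-y&\text{if }l_i=-\infty,\\
\frac{u_i-l_i}{\pi}\sin\big(\pi\,\frac{y-l_i}{u_i-l_i}\big)&\text{otherwise.}
\end{cases}
\]
Let $\kappa_i=\rho_i'$, which is $1$, $-1$ or a cosine. For a point $x$ we write $\rho$ and $\kappa$
for the vectors with entries $\rho_i(x_i)$ and $\kappa_i(x_i)$. In all three cases
\begin{equation}\label{eq:barrier}
\tfrac2\pi\dist(x)\le\rho\le\dist(x),\qquad|\kappa|\le1,\qquad(\kappa/\rho)'=-1/\rho^2 .
\end{equation}
The last identity is the equation $\phi''=e^{2\phi}$.

The next lemma contains everything we need about the motion of leverage scores. The facts about
projections in its proof are standard; compare \cite[Appendix~A]{LS19}.

\begin{lem}\label{lem:lev}
Let $d>0$ depend smoothly on $\xi$, and let $\tau=\tau(d)$. Then
$\partial\log\tau=\ml\,\partial\log d$ for a matrix $\ml=\ml(d)$ such that, for all $f,g\in\R^m$,
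\begin{enumerate}
\item[(a)] $\norm{\ml f+(\mi-\ml)g}_\tau^2\le\norm{f}_\tau^2+\norm{g}_\tau^2$,
\item[(b)] $\norm{\ml f+(\mi-\ml)g}_\infty\le
\max\{\norm{f}_\infty,\norm{g}_\infty\}+\norm{f-g}_\tau$,
\item[(c)] $\norm{(\mi-\ml)g}_\infty\le\norm{g}_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mproj=\mproj(d)$ and $\sigma=\sigma(d)$, and let $a_i^\top$ be the $i$th row of $\ma$. Since
$\mproj$ is an orthogonal projection, $\sum_j\mproj_{ij}^2=\sigma_i$ and
$\mproj_{ij}^2\le\sigma_i\sigma_j$. Differentiating $\sigma_i=d_i\,a_i^\top(\ma^\top\md\ma)^{-1}a_i$
gives $\partial\sigma_i=\sigma_i\,\partial\log d_i-\sum_j\mproj_{ij}^2\,\partial\log d_j$. Hence
\[
\ml=\Diag(\theta)-\mq,\qquad\text{where}\qquad\theta=\sigma/\tau\in[0,1]^m,\qquad
\mq_{ij}=\mproj_{ij}^2/\tau_i .
\]

For (a), note that $\ml$ is self-adjoint for $\langle\cdot,\cdot\rangle_\tau$, and that
$\langle f,\ml f\rangle_\tau$ equals both $\frac12\sum_{i,j}\mproj_{ij}^2(f_i-f_j)^2$ and
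$\sum_i\sigma_if_i^2-\norm{\mproj\mf\mproj}_{\mathrm{Frob}}^2$. So the spectrum of $\ml$ lies in
$[0,1]$, and $2\ml-\mi$ is a contraction for $\norm{\cdot}_\tau$. The vector in (a) equals
$\frac12(f+g)+\frac12(2\ml-\mi)(f-g)$, so its norm is at most
$\frac12(\norm{f+g}_\tau+\norm{f-g}_\tau)$. By the parallelogram law this is at most
$(\norm{f}_\tau^2+\norm{g}_\tau^2)^{1/2}$.

For (b), the same vector equals $\theta f+(1-\theta)g-\mq(f-g)$. By Cauchy--Schwarz, every $y\in\R^m$
satisfies
\[
|(\mq y)_i|\le\frac1{\tau_i}\Big(\sum_j\mproj_{ij}^2\Big)^{1/2}
\Big(\sum_j\sigma_i\sigma_jy_j^2\Big)^{1/2}\le\norm{y}_\tau .
\]

For (c), the matrix $\mi-\ml=\Diag(1-\theta)+\mq$ is nonnegative and its rows sum to $1$.
\end{proof}

\subsection{Measuring Centrality}\label{sec:centrality}

A \emph{state} is a triple $(x,s,w)$ with $x\in\interior$, $s\in\R^m$ and $w\in\R^m_{>0}$. The vector
$s$ is the current cost, up to a vector in $\im(\ma)$. A state has two errors,
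\[
r=\frac{\rho s}{w}-\kappa\qquad\text{and}\qquad z=\log\frac{\tau(\rho^2/w^{1+\alpha})}{w}.
\]
If $r=0$, then $x$ minimizes $s^\top x+\sum_iw_i\phi_i(x_i)$ over $\interior$. If $z=0$, then the
weights equal their target.

\begin{defn}[Centrality]
Let $\Phi(z)=\sum_i\cosh(z_i/\eta^2)$. A state is \emph{centered} if
\[
\norm{r}_{w,\infty}\le\eta\gamma\qquad\text{and}\qquad\Phi(z)\le\cosh(1/\eta).
\]
It is \emph{well centered} if in addition $\norm{r}_{w,\infty}\le\eta\gamma/2$.
\end{defn}

The bound on $\Phi$ implies $\norm{z}_\infty\le\eta$. Therefore a centered state satisfies
\begin{equation}\label{eq:w}
1/(2m)\le w\le3\qquad\text{and}\qquad\norm{w}_1\le3n .
\end{equation}

\subsection{Changing $s$}\label{sec:s}

The following lemma is the source of the factor $\sqrt n$.

\begin{lem}\label{lem:s}
If $(x,s,w)$ is well centered and $\norm{\rho(s'-s)/w}_\infty\le2\delta$, then $(x,s',w)$ is
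centered. In particular, this holds for $s'=(1\pm\delta)s$.
\end{lem}

\begin{proof}
The error $z$ does not change. The error $r$ changes by $\rho(s'-s)/w$, and by \eqref{eq:w} this
vector has $\norm{\cdot}_{w,\infty}$ at most $2\delta\sqrt{3n}/\eta\le\eta\gamma/2$. For the last
claim, $|\rho s/w|=|\kappa+r|\le2$.
\end{proof}

\subsection{Changing $x$}\label{sec:x}

For the rest of Section~\ref{sec:path}, fix a centered state $(x,s,w)$ and abbreviate
$\norm{\cdot}_{w,\infty}$ to $\norm{\cdot}$. Define
\[
\mPi=\mw^{-1/2}\,\mproj(\rho^2/w)\,\mw^{1/2}
=\Diag(\rho/w)\,\ma\big(\ma^\top\Diag(\rho^2/w)\ma\big)^{-1}\ma^\top\Diag(\rho),
\]
which is an orthogonal projection for $\langle\cdot,\cdot\rangle_w$.

\begin{lem}\label{lem:proj}
For all $f\in\R^m$ we have $\norm{\mPi f}_\infty\le2\norm{f}_w$, and hence
$\norm{(\mi-\mPi)f}\le(1+2\eta)\norm{f}$.
\end{lem}

\begin{proof}
By \eqref{eq:w}, the entries of $w^\alpha$ are within a factor $(6m)^\alpha=\sqrt e$ of one another.
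The formula $\sigma(d)_i=d_i\,a_i^\top(\ma^\top\md\ma)^{-1}a_i$ then gives
$\sigma(\rho^2/w)\le\sqrt e\,\sigma(\rho^2/w^{1+\alpha})\le e^{1/2+\eta}w\le4w$. The $i$th row of
$\mproj(\rho^2/w)$ has squared length $\sigma(\rho^2/w)_i$, so
$|(\mPi f)_i|\le w_i^{-1/2}(4w_i)^{1/2}\norm{f}_w$. The second claim follows because
$\norm{f}_w\le\eta\norm{f}$ and $\mi-\mPi$ is a contraction for $\norm{\cdot}_w$.
\end{proof}

Now fix any $v$ with $\norm{v}\le\gamma$. We change $\log w$ by $v$ and take the matching Newton
step:
\begin{equation}\label{eq:step}
h=(\mi-\mPi)(\kappa v-r),\qquad x^+=x+\rho h,\qquad s^+=s+\frac w\rho\,\mPi(\kappa v-r),\qquad
w^+=we^v .
\end{equation}
The formula for $\mPi$ shows that $\ma^\top x^+=b$ and $s^+-s\in\im(\ma)$. For $\xi\in[0,1]$ put
$x_\xi=x+\xi\rho h$ and $w_\xi=we^{\xi v}$. Let $\rho_\xi$, $\kappa_\xi$ and $z_\xi$ be the values of
$\rho$, $\kappa$ and $z$ at $(x_\xi,w_\xi)$, and let $r^+$ be the error of $(x^+,s^+,w^+)$.

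\begin{lem}\label{lem:x}
We have $\norm{r^+}_{w^+,\infty}\le\eta\gamma/2$. Moreover, for all $\xi\in[0,1]$, the point $x_\xi$
lies in $\interior$ and
\[
p_\xi=\partial\log(\rho_\xi^2/w_\xi)\qquad\text{satisfies}\qquad\norm{p_\xi}\le(1+7\eta)\gamma .
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:proj} gives $\norm{h}\le(1+2\eta)(1+\eta)\gamma\le2\gamma$. By \eqref{eq:barrier},
$x_\xi\in\interior$ and $|\rho_\xi/\rho-1|\le|h|$. Let $q_\xi=\rho\,\kappa_\xi/\rho_\xi$. Then
$q_0=\kappa$, and \eqref{eq:barrier} gives $\partial q_\xi=-h\rho^2/\rho_\xi^2$. Since
$|\rho^2/\rho_\xi^2-1|\le3|h|$, integration yields
\begin{equation}\label{eq:q}
|q_\xi-\kappa+\xi h|\le3h^2,\qquad\text{and so}\qquad|q_\xi-\kappa|\le2|h| .
\end{equation}

We first bound $r^+$. From \eqref{eq:step} we have $\rho s^+/w=\kappa(1+v)-h$. Therefore
\[
r^+=\frac{\rho_1}{\rho}\Big[e^{-v}\big(\kappa(1+v)-h\big)-q_1\Big]
=\frac{\rho_1}{\rho}\Big[\kappa\big((1+v)e^{-v}-1\big)+h(1-e^{-v})+(\kappa-h-q_1)\Big].
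\]
Thus $|r^+|\le(1+|h|)(v^2+2|hv|+3h^2)$, and $\norm{r^+}\le18\gamma^2$. Since $w^+\le e^\gamma w$, we
get $\norm{r^+}_{w^+,\infty}\le20\gamma^2\le\eta\gamma/2$.

Next we bound $p_\xi$. We have $\partial\log\rho_\xi=q_\xi h$. With $\mk=\Diag(\kappa)$ and
$\mr=2\mk(\mi-\mPi)\mk-\mi$, this gives
\[
p_\xi=2q_\xi h-v=\mr v-2\kappa(\mi-\mPi)r+2(q_\xi-\kappa)h .
\]
The operator $\mk(\mi-\mPi)\mk$ is self-adjoint for $\langle\cdot,\cdot\rangle_w$ with spectrum in
$[0,1]$, so $\norm{\mr v}_w\le\norm{v}_w$. Also $\mr v=(2\kappa^2-1)v-2\kappa\mPi(\kappa v)$, so
$\norm{\mr v}_\infty\le\norm{v}_\infty+4\norm{v}_w$ by Lemma~\ref{lem:proj}. Hence
$\norm{\mr v}\le(1+4\eta)\gamma$. Bounding the other two terms by Lemma~\ref{lem:proj} and
\eqref{eq:q},
\[
\norm{p_\xi}\le(1+4\eta)\gamma+2(1+2\eta)\eta\gamma+16\gamma^2\le(1+7\eta)\gamma .\qedhere
\]
\end{proof}

\subsection{Changing $w$}\label{sec:w}

We now show that along the step, $z$ moves by $-(1+\alpha)v$ plus a feedback term of norm strictly
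less than $(1+\alpha)\gamma$.

\begin{lem}\label{lem:w}
At every $\xi\in[0,1]$ with $\norm{z_\xi}_\infty\le\eta$ we have
$\norm{\partial z_\xi+(1+\alpha)v}\le(1+\alpha/2)\gamma$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:lev} to $d=\rho_\xi^2/w_\xi^{1+\alpha}$, for which
$\partial\log d=p_\xi-\alpha v$. It gives $\partial z_\xi=\ml(p_\xi-\alpha v)-v$, that is,
\[
\partial z_\xi+(1+\alpha)v=\ml p_\xi+(\mi-\ml)\alpha v .
\]
Call this vector $y$. We have $|\log(\tau(d)/w)|=|z_\xi+\xi v|\le2\eta$, so the norms
$\norm{\cdot}_\tau$ and $\norm{\cdot}_w$ agree up to a factor $e^\eta$. Lemma~\ref{lem:x} and parts
(a) and (b) of Lemma~\ref{lem:lev} now give
\begin{align*}
\norm{y}_w/\eta&\le e^{2\eta}\sqrt{(1+7\eta)^2+\alpha^2}\;\gamma\le e^{9\eta+\alpha^2/2}\gamma
\le e^{\alpha/4}\gamma,\\
\norm{y}_\infty&\le(1+7\eta)\gamma+e^\eta(1+7\eta+\alpha)\eta\gamma\le(1+9\eta)\gamma .
\end{align*}
Both bounds are at most $(1+\alpha/2)\gamma$.
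\end{proof}

\subsection{Centering}\label{sec:centering}

It remains to choose $v$. We take the direction of steepest descent for $\Phi$, computed from an
estimate of $z$.

\begin{alg}[$\mathtt{center}(x,s,w)$]\leavevmode
\begin{enumerate}
\item Compute an estimate $\widetilde z$ of $z$, and set $g=\sinh(\widetilde z/\eta^2)$.
\item Let $v$ maximize $g^\top v$ subject to $\norm{v}_{w,\infty}\le\gamma$.
\item Return the state $(x^+,s^+,w^+)$ given by \eqref{eq:step}.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:center}
If $(x,s,w)$ is centered and $\norm{\widetilde z-z}_\infty\le\gamma$, then $\mathtt{center}(x,s,w)$
is well centered.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:x}, we only need to show $\Phi(z_1)\le\cosh(1/\eta)$. Let $[0,\xi]$ be the largest
initial interval of $[0,1]$ on which $\Phi\le\cosh(1/\eta)$, and suppose that $\xi<1$. Then
$\Phi(z_\xi)=\cosh(1/\eta)$. We show that $\partial\Phi(z_\xi)<0$, which contradicts the maximality
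of the interval.

Lemma~\ref{lem:w} applies on all of $[0,\xi]$ and gives $\norm{\partial z}\le3\gamma$ there. So
$z_\xi/\eta^2$ is within $4\gamma/\eta^2=4\eta$ of $\widetilde z/\eta^2$ in every coordinate. By the
mean value theorem and $\cosh\le|\sinh|+1$,
\[
|\sinh(z_\xi/\eta^2)-g|\le4\eta e^{4\eta}\cosh(\widetilde z/\eta^2)\le5\eta(|g|+1).
\]
Let $G=g^\top v$. By the choice of $v$, and since the norm ignores signs,
\begin{equation}\label{eq:dual}
|g|^\top|f|\le G\,\norm{f}/\gamma\qquad\text{for all }f\in\R^m .
\end{equation}
Combining these two inequalities with Lemma~\ref{lem:w} and $\alpha=100\eta$, we obtain
\begin{align*}
\eta^2\,\partial\Phi(z_\xi)&\le g^\top\partial z_\xi+5\eta\,(|g|+1)^\top|\partial z_\xi|\\
&\le-(1+\alpha)G+(1+\alpha/2)G+15\eta G+15\eta\gamma m=-35\eta G+15\eta\gamma m .
\end{align*}
It therefore suffices to show $G>\gamma m$. Some coordinate of $\cosh(z_\xi/\eta^2)$, say the $i$th,
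is at least $e^{1/\eta}/(2m)$. Since $e^{1/\eta}=(6m)^{200}$, it follows that
$|g_i|\ge e^{1/\eta}/(4m)-1>2m/\eta$. By \eqref{eq:w} we have $\norm{1_i}\le2/\eta$. So
\eqref{eq:dual} with $f=1_i$ gives $G\ge\eta\gamma|g_i|/2>\gamma m$.
\end{proof}

\section{Efficient Algorithms}\label{sec:algorithms}

In this section we implement $\mathtt{center}$, construct a first well centered state, and prove
Theorem~\ref{thm:main}.

\subsection{Implementing an Iteration}

We use the following form of the Johnson--Lindenstrauss lemma \cite{Ach03}. Let $f\in\R^m$ and
$\beta\in(0,1)$, and let $\zeta_1,\dots,\zeta_k$ be independent and uniform in $\{\pm1\}^m$. Then
$\frac1k\sum_j(f^\top\zeta_j)^2$ lies within $(1\pm\beta)\norm{f}_2^2$, except with probability at
most $2\exp(-k\beta^2/12)$.

\begin{lem}\label{lem:cost}
Given any $x\in\interior$ and $w>0$, we can compute $\widetilde z$ such that
$\norm{\widetilde z-z}_\infty\le\gamma$ except with probability $\eta^2/m$. Computing it, and the
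rest of $\mathtt{center}$, takes $O(\log^7m\cdot(\Tw+\nnz(\ma)))$ work and $O(\Td+\log m)$ depth.
\end{lem}

\begin{proof}
Let $\mproj=\mproj(\rho^2/w^{1+\alpha})$, whose $i$th row has squared length $\sigma_i$. With fresh
random vectors $\zeta_j$, set $\widetilde\sigma=\frac1k\sum_j(\mproj\zeta_j)^2$ and
$\widetilde z=\log((\widetilde\sigma+n/m)/w)$. Apply the tail bound with $\beta=\gamma/2$ to each row
of $\mproj$. By a union bound, $k=O(\gamma^{-2}\log(m/\eta))=O(\log^7m)$ suffices. Each vector
$\mproj\zeta_j$ costs one solve, and these solves run in parallel. Step~3 costs one more solve.

For Step~2, take $v=\gamma\sign(g)$ if this vector is feasible. Otherwise consider
\[
v(\lambda)=\sign(g)\min\{\gamma,\ \lambda|g|/w\},
\]
which maximizes $g^\top v-\norm{v}_w^2/(2\lambda)$ over $\norm{v}_\infty\le\gamma$. It is therefore
optimal when $\lambda>0$ is chosen so that $\norm{v(\lambda)}_w=\eta\gamma$. The quantity
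$\norm{v(\lambda)}_w^2$ is a continuous, nondecreasing, piecewise linear function of $\lambda^2$. So
we find $\lambda$ by sorting the ratios $|g_i|/w_i$ and taking prefix sums, in $O(m\log m)$ work and
$O(\log m)$ depth \cite{Col88}. Finally, $m\le\nnz(\ma)$ because $\ma$ has no zero row.
\end{proof}

\subsection{Initial Weights}

\begin{lem}\label{lem:init}
Fix $x=x_0$. Start from $w=1$ and repeat $w\leftarrow we^{\widetilde z/3}$ a total of
$\lceil1/\eta\rceil$ times, each time with a new estimate satisfying
$\norm{\widetilde z-z}_\infty\le\gamma$. Then the final weights satisfy $\Phi(z)\le\cosh(1/\eta)$.
\end{lem}

\begin{proof}
Let $v=\widetilde z/3$. Along the curve $we^{\xi v}$, with $x$ fixed, Lemma~\ref{lem:lev} gives
\[
\partial z=-v-(1+\alpha)\ml v=-\widetilde z+(1-\alpha)v+(1+\alpha)(\mi-\ml)v .
\]
By Lemma~\ref{lem:lev}(c), $\norm{\partial z+\widetilde z}_\infty\le\frac23\norm{\widetilde z}_\infty$.
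Integrating over $[0,1]$, the new error has $\ell_\infty$ norm at most
$\norm{z-\widetilde z}_\infty+\frac23\norm{\widetilde z}_\infty\le\frac23\norm{z}_\infty+2\gamma$.
Initially $\norm{z}_\infty\le\log m\le1/\eta$. So at the end
$\norm{z}_\infty\le(2/3)^{1/\eta}/\eta+6\gamma\le7\gamma$, and
$\Phi(z)\le m\cosh(7\eta)\le\cosh(1/\eta)$.
\end{proof}

\subsection{Linear Programming Algorithm}

We first show that a centered state for a large multiple of $c$ is nearly optimal.

\begin{lem}\label{lem:gap}
If $(x,s,w)$ is centered and $s-tc\in\im(\ma)$ for some $t>0$, then $c^\top x\le\OPT+12n/t$.
\end{lem}

\begin{proof}
For every feasible $x'$ we have
\[
t\,c^\top(x-x')=s^\top(x-x')=\sum_i\frac{w_i}{\rho_i}(\kappa_i+r_i)(x_i-x_i').
\]
By \eqref{eq:w} it suffices to show that $(\kappa_i+r_i)(x_i-x'_i)\le4\rho_i$ for each $i$.

Suppose $|\kappa_i|\ge\frac12$. Then $\kappa_i+r_i$ has the sign of $\kappa_i$, which is positive if
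the bound nearest to $x_i$ is $l_i$ and negative if it is $u_i$. So the product is at most
$2\dist(x)_i\le\pi\rho_i$.

Suppose $|\kappa_i|<\frac12$. Then both bounds are finite and
$\rho_i\ge\frac{\sqrt3}{2\pi}(u_i-l_i)$. Since $|\kappa_i+r_i|\le1$, the product is at most
$u_i-l_i\le4\rho_i$.
\end{proof}

The algorithm starts from an artificial cost for which $x_0$ is exactly central. It shrinks this cost
until it can be exchanged for a small multiple of $c$, and then scales up.

\begin{alg}[$\mathtt{LPSolve}(x_0,\epsilon)$]\leavevmode
\begin{enumerate}
\item Set $x=x_0$ and compute $w$ as in Lemma~\ref{lem:init}. Set $c_0=w\kappa/\rho$, $s=c_0$ and
$t=1$.
\item While $t>\delta/(6mU^2)$, set $(x,s,w)\leftarrow\mathtt{center}(x,(1-\delta)s,w)$ and
$t\leftarrow(1-\delta)t$.
\item Set $(x,s,w)\leftarrow\mathtt{center}(x,\,s+t(c-c_0),\,w)$.
\item While $t<12n/\epsilon$, set $(x,s,w)\leftarrow\mathtt{center}(x,(1+\delta)s,w)$ and
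$t\leftarrow(1+\delta)t$.
\item Output $x$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that every estimate $\widetilde z$ is accurate to within $\gamma$. After Step~1 we have
$r=0$, so the state is well centered by Lemma~\ref{lem:init}. By Lemma~\ref{lem:s} and
Theorem~\ref{thm:center}, each iteration of Steps~2 and~4 keeps it well centered. The same is true of
Step~3. Indeed, \eqref{eq:barrier} and \eqref{eq:w} give $\norm{c_0}_\infty\le3\pi U/2\le5U$,
$\rho\le U$ and $w\ge1/(2m)$, so at that step
\[
\norm{\rho\,t(c-c_0)/w}_\infty\le12mU^2t\le2\delta .
\]
Since $\mathtt{center}$ changes $s$ only by vectors in $\im(\ma)$, we have $s-tc_0\in\im(\ma)$ before
Step~3 and $s-tc\in\im(\ma)$ after it. By Lemma~\ref{lem:gap}, the output lies in $\interior$ and has
cost at most $\OPT+\epsilon$.

The hypotheses give $1/U\le\dist(x_0)\le U$, so $U\ge1$. The number of calls to $\mathtt{center}$ is
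therefore
\[
N=O\Big(\frac1\delta\log\frac{mU}{\delta\epsilon}\Big)
=O\big(\sqrt n\,\log^5m\cdot\log(mU/\epsilon)\big),
\]
and Step~1 uses only $O(\log m)$ further estimates. Lemma~\ref{lem:cost} now gives the stated work
and depth.

It remains to account for inaccurate estimates. By Lemma~\ref{lem:cost}, Step~1 encounters one with
probability at most $\eta$, and so does any sequence of at most $m$ calls. This finishes the proof
when $N\le m$. For larger $N$, divide the calls into blocks of $m$, the last possibly shorter. After
each full block, compute $z$ exactly by $m$ parallel solves, one for each row of $\ma$, and test
whether the state is well centered. The test costs no more than the block, up to a constant. If it
fails, or if an iterate of the block left $\interior$, repeat the block from its starting state with
fresh randomness. The constraint $\ma^\top x=b$ and the relations for $s$ above hold whatever the
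estimates are.

If Step~1 succeeds, then each attempt at a block succeeds with probability at least $1-\eta$, so the
expected number of calls is at most $2N$. We stop after $20N$ calls. By Markov's inequality this
cutoff is reached with probability at most $1/10$. Adding the failure probabilities of Step~1 and of
the untested last block, the algorithm fails with probability at most $1/10+2\eta<1/4$.
\end{proof}

When $l=0$ and $u=+\infty$, the same run also solves the dual program
$\max\{b^\top y:\ma y\le c\}$. One more solve finds $y$ with $s/t=c-\ma y$. This $y$ is feasible
because $s=w(1+r)/x>0$, and its duality gap is $x^\top s/t\le6n/t\le\epsilon$.

\end{document}
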